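\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rek}[theo]{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgr}{\mathrm{d}^{\mathrm{gr}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mn}{\mathfrak{M}_n}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Turn}{\mathrm{Turn}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\ind}{\mathbf{1}}

\title{\textsc{The rate of convergence of planar maps with large faces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
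We quantify the convergence, due to Curien, Miermont and Riera, of Boltzmann planar maps with $n$ vertices towards the $\alpha$-stable carpet or gasket. Suppose that the face weights follow their asymptotic law up to a relative error $O(k^{-\eta})$, where $0<\eta\le(2-\alpha)^2/4$. Then the distances between any fixed number of uniform vertices converge at rate $n^{-\eta/\alpha+o(1)}$ in Wasserstein distance, and this exponent is optimal. The Gromov--Hausdorff--Prokhorov convergence holds at rate $n^{-\eta/(33\alpha)}$. The geometric input is that the distance to a typical point, read along a typical geodesic, is locally monotone outside a set of dimension at most $\alpha-1$.
\end{abstract}

\section{Introduction}

Large random planar maps whose face degrees have light tails converge to the Brownian sphere \cite{LG13,Mie13}. When the degrees are in the domain of attraction of a stable law of index $\alpha\in(1,2)$, macroscopic faces survive in the limit. Le Gall \& Miermont \cite{LGM} proved tightness in this regime, and their result was extended in \cite{Mar,KM}. Curien, Miermont \& Riera \cite{CMR} then identified the limit. These arguments go through subsequences, and we know of no published rate of convergence for maps with large faces. This paper gives one, and finds its exact exponent in an explicit range of parameters.

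\paragraph{Non-generic Boltzmann maps.}
Let $\bq=(q_k)_{k\ge1}$ be non-negative numbers, and give each rooted bipartite planar map the weight $w_\bq(\mathbf m)=\prod_f q_{\deg(f)/2}$, the product being over its faces. Put $g(x)=1+\sum_{k\ge1}\binom{2k-1}{k}q_kx^k$. The sequence $\bq$ is \textbf{non-generic with exponent} $\alpha\in(1,2)$ if $g$ has a smallest fixed point $z$ and, for some $\mathfrak s>0$,
\[
g(zx)=zx+\mathfrak s\Big(\frac{1-x}2\Big)^\alpha(1+o(1)),\qquad x\uparrow1 .
\]
In that case $g(zx)/z$ is the generating function of a probability law $\mu$ with mean $1$, given by $\mu(0)=1/z$ and $\mu(k)=z^{k-1}\binom{2k-1}kq_k$.

Let $\Mn$ have law $w_\bq(\,\cdot\mid\#V=n)$. We equip its vertex set with the uniform probability measure and with the distance $D_n=(\mathfrak sn)^{-1/(2\alpha)}\dgr$. The main theorem of \cite{CMR} says that this space converges in law, for the Gromov--Hausdorff--Prokhorov distance $d_{\rm GHP}$, to a space $(\cS,D,\Vol)$ whose law depends only on $\alpha$. It is called the stable carpet if $\alpha\ge3/2$ and the stable gasket otherwise.

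Let $v_1,v_2,\dots$ be independent uniform vertices of $\Mn$, and let $\rho_1,\rho_2,\dots$ be independent points of $\cS$ with law $\Vol$. We measure the speed of convergence by the Wasserstein distances
\[
\cW_k(n)=\inf\E\Big[\max_{i,j\le k}\big|D_n(v_i,v_j)-D(\rho_i,\rho_j)\big|\Big],\qquad
\cW_{\rm GHP}(n)=\inf\E\big[d_{\rm GHP}(\Mn,\cS)\big],
\]
where the infima are over all couplings. A rate requires some control on the error in the tail of $\mu$. For $\eta\in(0,1]$ we consider the condition
\begin{equation}\tag{$\mathrm H_\eta$}
\mu(k)=c\,k^{-\alpha-1}\big(1+O(k^{-\eta})\big)\quad\text{for some }c>0 .
\end{equation}
Equivalently, $q_k=c'(4z)^{-k}k^{-\alpha-1/2}(1+O(k^{-\eta}))$. The condition gets stronger as $\eta$ increases. The explicit Kazakov weights of \cite[Section 7.2]{CMR} satisfy $(\mathrm H_1)$.

\begin{theo}[Rate of convergence]\label{thm:main}
Let $\bq$ be non-generic with exponent $\alpha\in(1,2)$, and assume $(\mathrm H_\eta)$ with $0<\eta\le(2-\alpha)^2/4$. For every $\delta>0$ there is $C<\infty$ such that, for all large $n$ and all $k\ge2$,
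\[
\cW_k(n)\le C\,k^4\,n^{-\frac\eta\alpha+\delta}
\qquad\text{and}\qquad
\cW_{\rm GHP}(n)\le C\,n^{-\frac{\eta}{33\alpha}} .
\]
\end{theo}

The exponent in the first bound cannot be improved, for any $\alpha$ and $\eta$ covered by the theorem.

\begin{theo}[Optimality of the exponent]\label{thm:lower}
Let $0<\eta\le2-\alpha$ with $\eta<\alpha/2$, and let $a,b>0$ satisfy $a\alpha+b(\alpha+\eta)\le1$. Let $\bq$ be the weight sequence for which $\mu$ has generating function
\[
x+a(1-x)^\alpha+b(1-x)^{\alpha+\eta}.
\]
Then $\bq$ is non-generic with exponent $\alpha$ and satisfies $(\mathrm H_\eta)$. For every $\delta>0$,
\[
\limsup_{n\to\infty}\;n^{\frac\eta\alpha+\delta}\min\big(\cW_3(n),\cW_{\rm GHP}(n)\big)=\infty .
\]
\end{theo}

\begin{rek}[The mesh is not the rate]
One might expect very regular weights to converge at the rate $n^{-1/(2\alpha)}$, which is the length of an edge. This is false for $\alpha>3/2$. Take $\eta=2-\alpha$ in Theorem \ref{thm:lower}. The last term is then a polynomial, so $(\mathrm H_1)$ holds. Yet the exponent is at most $(2-\alpha)/\alpha$, which is smaller than $1/(2\alpha)$.
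\end{rek}

We now outline the proof of Theorem \ref{thm:main}. It uses the convergence theorem of \cite{CMR}, together with several properties of $\cS$ proved there.

\paragraph{1. Turning points of geodesics.}
The coding by labeled trees gives direct access only to the distances to one typical point $\rho_*$. Let $\gamma$ be the geodesic from $\rho_1$ to $\rho_2$, parametrized by length. Call $u$ a \textbf{turning time} if it is an endpoint, or if $D(\rho_*,\gamma(\cdot))$ is affine with slope $\pm1$ on no neighborhood of $u$. Between turning times, $\gamma$ follows geodesics to $\rho_*$. Let $\Turn\subset\cS$ consist of $\rho_*$ and the images of the turning times, and let $N(r)$ be the minimal number of balls of radius $r$ that cover $\Turn$.

\begin{theo}[Turning points]\label{thm:turn}
There is $C<\infty$ such that $\E[N(r)]\le C\,r^{-(\alpha-1)}$ for all $r\in(0,1]$.
\end{theo}

The central estimate of \cite{CMR}, their Proposition 9.3, is a bound of this kind with an unspecified exponent smaller than $1$. We obtain $\alpha-1$ by counting maps with three sources. The bijection behind the count goes back to Miermont \cite{Mie09}. It was used with three sources in \cite{BG}, and to control geodesic stars in \cite{Mie13}. See \cite{BGH} for lower bounds on the dimension of sets of star points.

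\paragraph{2. Coupling by line-breaking.}
We build the discrete tree and the stable looptree from the same Poisson points, by means of the Foata--Fuchs bijection \cite{FF,ABDMM}. Its continuous version is the line-breaking construction of \cite{AP}; see \cite{BR} for looptrees and \cite{GH,Wang} for stable trees. With $\eps\asymp n^{-\eta/\alpha}$, the two constructions differ in two ways at distance scale $r$. Labels are distorted by a relative amount of order $\eps r^{-2\eta}$, and a comparable fraction of the subtrees is misplaced.

\paragraph{3. Transporting a geodesic.}
We copy $\gamma$ into the discrete map and show that these errors matter only near $\Turn$. Scale $r$ thus costs about $r\cdot\eps r^{-2\eta}\cdot N(r)$, and by Theorem \ref{thm:turn} the sum over scales is of order $\eps$. This bounds $D_n$ from above. A quantitative form of Le Gall's re-rooting trick \cite[Section 8.3]{LG13} then gives the opposite bound.

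\paragraph{Structure of the paper and open questions.}
Part I recalls the codings and proves Theorem \ref{thm:turn}. Part II proves Theorems \ref{thm:main} and \ref{thm:lower}. Two questions remain open. First, the optimal exponent for $\cW_{\rm GHP}$ is only located between $\eta/(33\alpha)$ and $\eta/\alpha$. Second, we do not determine the exponent when $\eta>(2-\alpha)^2/4$. The count in Step 3 suggests that it stays equal to $\eta/\alpha$ at least up to $\eta=1-\alpha/2$. We lose part of this range because some rare discrepancies are bounded without regard to their location.

\section*{Index of notation}

We write $\lesssim$ and $\asymp$ for bounds up to constants depending only on $\bq$ and on exponents that are kept fixed. We write $A\prec B$ if, for all $\delta,p>0$, we have $\P(A>n^\delta B)=O(n^{-p})$, uniformly in the other parameters. Such bounds hold simultaneously for polynomially many values of the parameters. An event of probability $O(n^{-p})$ for every $p$ is called \textbf{negligible}.

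\medskip
\begin{tabular}{ll}
$X,Z,d,\Pi$ & stable excursion, label process, looptree distance, projection onto $\cS$\\
$\cT_n,\ \ell,\ \zeta$ & tree coding $\Mn$, its labels, its rescaled labels\\
$\vt,R,u,\kappa$ & vertex weight and related generating functions (Section \ref{sec:gf})\\
$\lambda,\ \eps$ & $\lambda=\frac12(\mathfrak sn)^{1/\alpha}$ and $\eps=\lambda^{-\eta}$\\
$x_i,\ y_i,\ \tau_i$ & continuous size, discrete size and first time of the loop $i$\\
$\theta_t,\ T$ & $\theta_t=\eps t^{(2-\alpha)/2}$, and the largest power of $2$ with $\theta_T\le1$
\end{tabular}

\part{Labels and geodesics}

Throughout, $\bq$ is non-generic with exponent $\alpha$ and satisfies $(\mathrm H_\eta)$ for some $\eta>0$.

\section{Coding by labeled trees}

\subsection{The stable carpet and gasket}

Let $X$ be the normalized excursion of the spectrally positive stable process with L\'evy measure $c_\alpha x^{-\alpha-1}\mathrm dx$, where $c_\alpha=1/\Gamma(-\alpha)$. For a jump time $s$ with jump $\Delta_s$, put $x_{s,t}=(\inf_{[s,t]}X-X_{s-})_+$ if $s\le t$, and $x_{s,t}=0$ otherwise. The \textbf{label process} is the continuous version of
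\[
Z_t=\sum_s\Delta_s^{1/2}\,b_s(x_{s,t}/\Delta_s),
\]
where the $b_s$ are independent Brownian bridges of unit duration.

We view $[0,1]$ as a circle. The excursion codes a looptree, with one loop of length $\Delta_s$ for each jump. Its pseudo-distance $d$ satisfies $\mathrm{Var}(Z_s-Z_t\mid X)\le d(s,t)$. For $0<s<t<1$, we have $d(s,t)=0$ exactly when $X_{s-}=X_t<X_r$ for all $r\in(s,t)$. We then call $s$ and $t$ \textbf{pinch times}.

Let $\mathfrak z(s,t)=Z_s+Z_t-2\max_I\min_IZ$, where $I$ ranges over the two arcs joining $s$ to $t$. Then $D$ is the largest pseudo-distance that is bounded by $\mathfrak z$ and vanishes where $d$ does. The space $\cS$ is the quotient, $\Pi$ is the projection, and $\Vol$ is the image of Lebesgue measure. We use the following results from \cite{CMR}.

\begin{itemize}
\item[(S1)] (Section 7, Theorem 8.1.) We have $D(s,t)=0$ if and only if $d(s,t)=0$ or $\mathfrak z(s,t)=0$. The process $Z$ has a unique minimizer $t_*$, and $D(t_*,s)=Z_s-Z_{t_*}$. Given $(\cS,D,\Vol)$, the point $\rho_*=\Pi(t_*)$ has law $\Vol$.
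\item[(S2)] (Theorem 9.1, Propositions 9.2 and 4.2.) The geodesic from $\rho_1$ to $\rho_2$ is a.s.\ unique. The geodesics to $\rho_*$ are exactly the \textbf{simple geodesics}, that is, the images of the successive minimal records of $Z$ after some time $s$. No pinch time is a one-sided local minimum of $Z$.
\item[(S3)] (Proposition 3.2, Theorem 4.4, and the proofs of Lemmas 2.4 and 8.9.) Let $r\in[1/n,1]$. Simultaneously on all arcs of length $r^{2\alpha}$, we have $d\prec r^2$, and the oscillation of $Z$ is $\prec r$. Simultaneously, all balls of radius $r$ have volume $\prec r^{2\alpha}$. The diameter of $\cS$ has a stretched-exponential tail.
\end{itemize}

If $\mathfrak z(s,t)=0$ and $s\ne t$, then $s$ is a one-sided local minimum of $Z$. So (S1) and (S2) imply that
\begin{equation}\label{eq:pinch}
\text{the image of a pinch time is never an interior point of a geodesic to }\rho_* .
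\end{equation}

\subsection{The discrete tree}

Point $\Mn$ at a uniform vertex $v_*$. The Bouttier--Di Francesco--Guitter bijection \cite{BDG} codes the result by a \textbf{mobile}. This is a plane tree whose white vertices are the vertices other than $v_*$ and carry integer labels, and whose black vertices of degree $k$ stand for the faces of degree $2k$.

We also use the equivalent one-type coding of \cite{JS}, as described in \cite[Section 2]{Mar}. Let $\cT_n$ be a Galton--Watson tree with offspring law $\mu$, conditioned to have $n-1$ leaves. Each vertex with $k\ge1$ children receives an independent \textbf{bridge} $(B_0,\dots,B_k)$, uniform among the integer paths from $0$ to $0$ with steps at least $-1$. The label $\ell$ of its $j$-th child exceeds its own by $B_j$. The leaves of $\cT_n$ are the vertices of $\Mn$ other than $v_*$, and every other vertex of $\cT_n$ represents the same vertex of $\Mn$ as its last descendant.

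We order $\cT_n$ lexicographically and view this order as cyclic. For every cyclic interval $I$ containing $v$ and $v'$,
\begin{equation}\label{eq:schaeffer}
\dgr(v,v_*)=\ell(v)-\min\ell+1,\qquad \dgr(v,v')\le\ell(v)+\ell(v')-2\min_I\ell+2 .
\end{equation}
We also recall that $w_\bq(\#V=n)\asymp n^{-2-1/\alpha}$, see \cite[Section 11]{CMR}.

\begin{lem}[Regularity of labels]\label{lem:holder}
The number of edges of $\Mn$ differs from $zn$ by $\prec n^{1/2}$. Simultaneously on all cyclic intervals of $\cT_n$, the oscillation of $\ell$ is $\prec(m+1)^{1/(2\alpha)}$, where $m$ is the number of leaves in the interval.
\end{lem}

\begin{proof}
The conditioning has polynomial probability. So we may treat the \L ukasiewicz path $Y$ of $\cT_n$ as a random walk with steps of law $\mu(\cdot+1)$. Leaves are its steps $-1$, which have probability $1/z$. This gives the first claim, and shows that an interval with $m$ leaves has $\prec m+1$ vertices. Since $\E[e^{-sY_1}]\le e^{Cs^\alpha}$ for $s\in[0,1]$, Chernoff's bound gives $Y_i-Y_j\prec(j-i)^{1/\alpha}$ for $i<j$.

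We conclude by a reflection argument, as in \cite{Mar}. Replace each black vertex of the mobile by a cycle through its neighbors. The law of the resulting looptree is invariant under reflection, and its contour order is the lexicographic order of $\cT_n$. Let $i'$ be the first minimizer of $Y$ on $[i,j]$. Then $i'$ is an ancestor of $j$, and it is joined to $i$ by $Y_i-Y_{i'}$ edges of the looptree. The same argument in the reflected looptree bounds the distance from $j$ to $i'$. Hence $i$ and $j$ are joined by $\prec(j-i)^{1/\alpha}$ edges.

Given the tree, the difference of their labels is a sum of independent centered terms, one for each cycle used. A cycle used for $m$ edges contributes a term with $L^p$ norm $\lesssim\sqrt m$ \cite[Lemma 1]{LGM}. The Marcinkiewicz--Zygmund inequality completes the proof.
\end{proof}

\begin{lem}[Approximation of bridges]\label{lem:kmt}
A bridge $B$ of length $k$ can be coupled with a Brownian bridge $b$ so that $\sup_{a\in[0,1]}|B_{\lceil ka\rceil}-\sqrt{2k}\,b(a)|$ has $L^p$ norm $\lesssim k^{1/4}\log(k+1)$, for every $p$.
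\end{lem}

\begin{proof}
Take independent uniform samples of sizes $k$ and $k-1$ in $[0,1]$, and let $V_j$ be the $j$-th smallest point of the second. We may realize $B_j+j$ as the number of points of the first sample below $V_j$. Apply the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} to both empirical processes. This gives independent Brownian bridges $b',b''$ with $B_j=\sqrt k\,(b'-b'')(V_j)+O(\log k)$, uniformly in $j$ and in every $L^p$. Finally $\max_j|V_j-j/k|=O(k^{-1/2})$ in every $L^p$, and we use the modulus of continuity of $b=(b'-b'')/\sqrt2$.
\end{proof}

\subsection{Paths in mobiles}\label{sec:gf}

Give weight $\vt\in[1/2,1)$ to each white vertex and weight $q_k$ to each black vertex of degree $k$. The total weight $R=R(\vt)$ of mobiles rooted at a white corner satisfies $R=\vt-1+g(R)$. Whatever can be grafted in a given white corner has total weight $R/\vt$. Writing $R=z(1-u)$, we have $u\asymp(1-\vt)^{1/\alpha}$ and $1-g'(R)\asymp u^{\alpha-1}$.

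A path between two white vertices is a succession of \textbf{links}. A link consists of a black vertex, with the mobiles rooted at its neighbors off the path, followed by a white vertex, with the mobiles grafted on both of its sides. The links whose black vertex has degree $k$ have total weight
\begin{equation}\label{eq:link}
\frac R\vt\,(k-1)\mu(k)(1-u)^{k-1}.
\end{equation}
Their label increment is distributed as $B_j$, with $j$ uniform in $\{1,\dots,k-1\}$. Summing over $k$, the total weight of links is $1-\kappa$, where
\[
\kappa=\frac R\vt\big(1-g'(R)\big)\asymp u^{\alpha-1}.
\]
Reflecting a link and changing the sign of its labels preserves its weight. So the weight $K(a)$ of links with increment $a$ is an even function of $a$.

\section{Turning points of a typical geodesic}

Discrete geodesics are not unique, and this makes their turns awkward to count. We count instead the turns of a lower envelope, and then pass to the limit.

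\subsection{Counting valleys with three sources}

Consider a bipartite map with three distinct marked vertices $v_0,v_1,v_2$. For $0\le j\le\dgr(v_1,v_2)$, set
\[
F(j)=\min\big\{\dgr(v_0,v):\ v\text{ lies on a geodesic from }v_1\text{ to }v_2,\ \dgr(v_1,v)=j\big\}.
\]
The steps of $F$ are $\pm1$. A \textbf{valley} is an index $j$ with $F(j-1)=F(j+1)=F(j)+1$. It is \textbf{exceptional} if $F(j)=0$ or $F(0)=F(j)+j$. There are at most two exceptional valleys. For $s\ge1$, let $\Upsilon_s$ be the number of other valleys that satisfy $j\ge s$ and $F(j-s)=F(j)+s$.

\begin{prop}[First moment of valleys]\label{prop:valley}
Let $\vt=1-1/M$ and $L=M^{1/(2\alpha)}$, with $M$ large. Summing over unrooted maps with three distinct marked vertices, we have for all $s\ge1$
\[
\sum w_\bq(\mathbf m)\,\vt^{\#V(\mathbf m)-3}\,\Upsilon_s\ \lesssim\ L^{3(\alpha-1)}s^{-(\alpha-1)} .
\]
\end{prop}

\begin{proof}
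Note that $u\asymp L^{-2}$ and $\kappa\asymp L^{-2(\alpha-1)}$.

\smallskip\noindent\textsc{A mobile with three faces.}
Fix a valley $j$ counted by $\Upsilon_s$ and a vertex $v$ achieving $F(j)$. Label each vertex $w$ by
\[
\ell(w)=\min_{i\in\{0,1,2\}}\big(\dgr(w,v_i)-\dgr(v,v_i)\big),
\]
and say that $w$ belongs to $v_i$ if $i$ achieves this minimum. Labels change by $\pm1$ along edges.

Let $a_i$ be a neighbor of $v$ that is closer to $v_i$. We claim that $a_i$ belongs to $v_i$ only. Indeed, $a_1$ and $a_2$ lie on geodesics from $v_1$ to $v_2$, so they are at distance at least $F(j)+1$ from $v_0$. For the same reason $a_0$ lies on no such geodesic, so it is farther than $v$ from both $v_1$ and $v_2$.

If the lower end of an edge belongs to $v_i$, then so does its upper end. A vertex other than $v_i$ that belongs to $v_i$ has a lower neighbor. It follows that the local minima of $\ell$ are exactly $v_0,v_1,v_2$, and that every maximal descending path from $a_i$ ends at $v_i$.

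By \cite[Theorem 1]{BFG}, the labeled map is coded injectively by a plane map that obeys the local rules of mobiles and has three faces $f_0,f_1,f_2$, containing $v_0,v_1,v_2$ respectively. The original edges are recovered by joining each white corner to its \textbf{successor}. This is the next corner of the same face with label one less, or the vertex $v_i$ of that face if there is no such corner. Thus a white vertex $w$ incident to $f_i$ satisfies
\begin{equation}\label{eq:face}
\dgr(w,v_i)=\ell(w)+\dgr(v,v_i).
\end{equation}
Following successors from the edges $va_i$ shows that $v$ is incident to all three faces. After pruning the dangling trees, we are therefore left with three paths $P_{12},P_{01},P_{02}$ from $v$ to some vertex $v'$, where $P_{ii'}$ separates $f_i$ from $f_{i'}$. This includes the figure-eight, in which $v'=v$ and one path is trivial.

\smallskip\noindent\textsc{Three constraints.}

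(a) \emph{The labels on $P_{12}$ are non-negative.} This follows from \eqref{eq:face}, because $v$ lies on a geodesic from $v_1$ to $v_2$.

(b) \emph{Some label on $P_{01}$ is negative.} A geodesic from $v_1$ to $v_0$ passes through a white vertex $w$ of $P_{01}\cup P_{12}$, and its length is at least $2\ell(w)+j+F(j)$. If $\ell(w)\ge0$, the valley is exceptional.

(c) \emph{Let $w$ be a white vertex of $P_{01}$. If all labels in the contour of $f_1$ along $P_{01}$ between $v$ and $w$ exceed $-s$, then $\ell(w)\ge0$.} The chains of successors from the two ends of this contour interval reach a common vertex $w'$ with label $-s$. It lies on a geodesic from $v$ to $v_1$, so $\dgr(w',v_0)\ge F(j-s)=F(j)+s$. Going through $w$ gives $\dgr(w',v_0)\le(\ell(w)+s)+(\ell(w)+F(j))$.

\smallskip
We now bound the total weight of the objects satisfying (a)--(c), by cutting the three paths into links. The mobiles grafted at $v$, and at $v'$ when it is white, play no role in the constraints and change the weight only by a bounded factor. When $v'$ is black, each path is stopped at its last white vertex.

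\smallskip\noindent\textsc{The free parts.}
A bridge is a conditioned random walk with geometric steps. By the local limit theorem, for $0<j<j'<k$,
\[
\P(B_j=a)\lesssim\sqrt{\frac k{j(k-j)}},\qquad \P(B_j=a,\,B_{j'}=a')\lesssim\sqrt{\frac k{j(j'-j)(k-j')}} .
\]
Averaged over the indices, these bounds are $\lesssim k^{-1/2}$ and $\lesssim k^{-1}$ respectively. By \eqref{eq:link}, among $i$ independent links of the normalized law, all degrees are at most $m$ with probability at most $\exp(-ci\,m^{1-\alpha})$, for $1\le m\le L^2$. Conditioning on the degrees and using the largest one, we get
\begin{equation}\label{eq:conc}
\sup K^{*i}\lesssim(1-\kappa)^i\,(i\wedge\kappa^{-1})^{-1/(2\alpha-2)},\qquad i\ge1 .
\end{equation}
Choose $p>1$ with $3-2\alpha<1/p<2-\alpha$, and let $p'$ be its conjugate exponent. Interpolating between $\ell^1$ and \eqref{eq:conc}, the Green function $G=\sum_{i\ge0}K^{*i}$ satisfies $\|G\|_p\lesssim L^{2\alpha-3+1/p}$.

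Let $J(a,a')$ be the weight of $v'$, with its dangling mobiles, when the final labels of $P_{01}$ and $P_{02}$ exceed that of $P_{12}$ by $a$ and $a'$. A white $v'$ contributes a bounded multiple of $\ind_{a=a'=0}$. A black $v'$ of degree $k$ contributes a function with sum $\lesssim k^2\mu(k)(1-u)^k$ and supremum $\lesssim k\mu(k)(1-u)^k$. Hence
\[
\|J\|_{p'}\lesssim\sum_kk^{1-\alpha-1/p}(1-u)^k\lesssim L^{4-2\alpha-2/p}.
\]
H\"older's inequality now gives
\begin{equation}\label{eq:three}
\sup_{m,m'}\sum_{a,a'}J(a,a')\,G(m+a)\,G(m'+a')\le\|J\|_{p'}\|G\|_p^2\lesssim L^{2(\alpha-1)} .
\end{equation}

\smallskip\noindent\textsc{The constrained parts.}
Let $K'\le K$ be non-negative and even, with total mass $1-\kappa'$. By Sparre Andersen's identity \cite[Section XII.7]{Feller}, the total $K'$-weight of finite paths that start from $0$ and stay non-negative is
\begin{equation}\label{eq:SA}
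\exp\Big(\sum_{i\ge1}\frac{(K')^{*i}([0,\infty))}i\Big)=\frac1{\sqrt{\kappa'}}\exp\Big(\sum_{i\ge1}\frac{(K')^{*i}(0)}{2i}\Big)\lesssim\frac1{\sqrt{\kappa'}} ,
\end{equation}
where the last step uses \eqref{eq:conc}. By (a), the total weight of $P_{12}$ is thus $\lesssim L^{\alpha-1}$.

Call a link \textbf{tall} if one of its labels differs by at least $s$ from the label of the white vertex preceding it. This property is invariant under reflection with change of sign. By \cite[Theorem 1]{LGM}, the largest absolute label in $m$ independent critical mobiles, divided by $\sqrt m$, is tight. So a single mobile reaches $\pm s/2$ with probability $\lesssim s^{-2}$. Also $\E[\max_jB_j^2]\lesssim k$. The tall links therefore have total weight
\[
\pi_s\lesssim\sum_kk\mu(k)\min(1,k/s^2)\lesssim s^{-2(\alpha-1)} .
\]
By (c) and induction, the labels on $P_{01}$ stay non-negative until its first tall link. By (b), such a link exists. By \eqref{eq:SA}, the part of $P_{01}$ up to and including this link has total weight $\lesssim\pi_s(\kappa+\pi_s)^{-1/2}\lesssim s^{-(\alpha-1)}$.

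The rest of $P_{01}$, the path $P_{02}$ and the vertex $v'$ are bounded together by \eqref{eq:three}. The product of the three bounds is $L^{\alpha-1}s^{-(\alpha-1)}L^{2(\alpha-1)}$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:turn}]
Let $\Lambda_m$ be the number of indices $j$ such that $F$ is not monotone on the $m$-neighborhood of $j$. A maximal monotone run of $F$ contributes at most a constant times the minimum of $m$ and its length. Every run, except perhaps the first and the last, has a valley at one end. Hence
\[
\Lambda_m\lesssim m+\sum_{s\le m}(\Upsilon_s+\Upsilon_s'),
\]
where $\Upsilon'_s$ is defined by exchanging $v_1$ and $v_2$.

Let $\mathcal A_n$ be the event that $\Mn$ has at most $2zn$ edges. Its probability tends to $1$ by Lemma \ref{lem:holder}. On $\mathcal A_n$, the weight of unrooted maps with three marks dominates a constant times $n^{-1/\alpha}$ times the law of $\Mn$ with three distinct uniform marks. Sum over $n\in[M,2M]$ and use Proposition \ref{prop:valley}, noting that $M^{1-1/\alpha}=L^{2(\alpha-1)}$. For each $m$ we find some $n\in[M,2M]$ with
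\[
\E[\Lambda_m;\mathcal A_n]\lesssim m+L^{\alpha-1}m^{2-\alpha}.
\]

Fix $r\in(0,1]$, take $m=\lceil2r(2\mathfrak sM)^{1/(2\alpha)}\rceil$, and let $M\to\infty$. By the main theorem of \cite{CMR}, (S1) and Skorokhod's theorem, we may assume that the marked maps converge a.s.\ to $(\cS,\rho_*,\rho_1,\rho_2)$. The limiting geodesic $\gamma$ is unique, so the rescaled function $F$ converges uniformly to $D(\rho_*,\gamma(\cdot))$. A limit of monotone paths with steps $\pm1$ is affine with slope $\pm1$. Fatou's lemma then shows that the $r$-neighborhood of the set of turning times has expected length $\lesssim r^{2-\alpha}$. Considering a maximal $r$-separated set of turning times gives the theorem.
\end{proof}

\part{Rates of convergence}

In Sections \ref{sec:coupling} and \ref{sec:transport} we assume $\eta\le(2-\alpha)^2/4$, and we set
\[
\lambda=\tfrac12(\mathfrak sn)^{1/\alpha},\qquad\eps=\lambda^{-\eta},\qquad\zeta=(2\lambda)^{-1/2}\ell,\qquad\theta_t=\eps\,t^{(2-\alpha)/2},\qquad h_t=t^{-2/(2-\alpha)} .
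\]
The time $t$ will correspond to loops of size $1/t$, to masses $t^{-\alpha}$ and to distances $t^{-1/2}$. Let $T$ be the largest power of $2$ with $\theta_T\le1$. The assumption on $\eta$ gives, for $1\le t\le T$,
\begin{equation}\label{eq:param}
h_t\ge\lambda^{-1},\qquad \eps h_t^{-\eta}\le\theta_t,\qquad\lambda^{-(2-\alpha)/4}\le T^{-1/2}\lesssim\eps\,t^{-(\alpha-1)/2} .
\end{equation}

\section{Coupling by line-breaking}\label{sec:coupling}

\subsection{The two constructions}

A \textbf{configuration} is a family of loops. Each loop has a size and carries points $(t,a)\in(0,\infty)\times[0,1]$, where $t$ is the time and $a$ the position. The earliest point of the loop $i$ is written $(\tau_i,a_i)$. All the other points are \textbf{cuts}. Their times are $c_1<c_2<\cdots$, and we put $c_0=0$.

The $j$-th \textbf{string} consists of the loops with $\tau_i\in(c_{j-1},c_j)$, in increasing order of $\tau_i$. What follows the loop $i$ in its string is attached to it at position $a_i$. The string ends with the \textbf{leaf} $j$, whose time is $c_j$. The string $j+1$ is grafted at the position of the cut $c_j$, on the loop that carries this cut.

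The \textbf{lineage} of a time $t\in(c_{j-1},c_j]$ is the union of $[c_{j-1},t]$ and, if $j>1$, of the lineage of $\tau_i$, where $i$ carries the cut $c_{j-1}$. The ancestors of a leaf are the loops whose first time lies in the lineage of its time. Let $a_{ij}$ be the position at which the path to the leaf $j$ exits the loop $i$, with $a_{ij}=1$ if $i$ is not an ancestor.

In the \textbf{continuous configuration}, a loop of size $x$ carries a Poisson process of intensity $x\,\mathrm dt\,\mathrm da$.

In the \textbf{discrete configuration}, there is one loop of size $y=k/\lambda$ for each vertex of $\cT_n$ with $k\ge1$ children. It carries a Poisson process of intensity $y\,\mathrm dt\,\mathrm da$. A point at position $a$ occupies the \textbf{slot} $\lceil ka\rceil$, that is, the place of the $\lceil ka\rceil$-th child. A point whose slot is already occupied is a \textbf{collision} and is discarded. The slots are then filled in uniform random order, and the last string is closed by a final leaf.

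This construction is a bijection between orderings of the slots and plane trees with the given internal vertices and numbered leaves. Its inverse lists the new slots on the paths from the root to the leaves $1,2,\dots$ in turn. So it produces a copy of $\cT_n$ whose leaves are numbered uniformly at random.

\subsection{Sizes}

\begin{lem}[Coupling of the sizes]\label{lem:sizes}
One can construct a countable family $(x_i,y_i,\tau_i)$, with $x_i>0$ and $y_i\in\lambda^{-1}\mathbb Z_+$, such that the following hold.
\begin{itemize}
\item[\rm(i)] The law of $(x_i)$ does not depend on $n$. Given $(x_i)$, the $\tau_i$ are independent exponential variables with rates $x_i$.
\item[\rm(ii)] The family $(y_i,\tau_i)_{y_i>0}$ is within total variation distance $\eps n^{o(1)}$ of the sizes and first times in the discrete configuration.
\item[\rm(iii)] Simultaneously for all $i$, we have $x_i\prec1$ and $|y_i-x_i|\prec\eps\,(x_i\vee\lambda^{-1})^{1-\eta}$.
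\item[\rm(iv)] We have $1/\max x_i\prec1$ and, simultaneously for all $h\le1$, $\#\{i:x_i\ge h\}\prec h^{-\alpha}$. For fixed $\delta>0$ and $h\le n^{-\delta}$, outside a negligible event, at least $c\,h^{-\alpha}$ of the $x_i$ lie in $[h,2h]$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\sum(k-1)m_k=n-2$. The number of plane trees with $n-1$ leaves and with $m_k$ vertices having $k$ children, for each $k\ge1$, is
\[
\frac{(n-2+\sum m_k)!}{(n-1)!\,\prod m_k!}.
\]
Write the numerator as a Gamma integral. This shows that the degrees of $\cT_n$ can be sampled as follows. Take a Gamma variable $\mathsf N$ with parameter $n-1$. Given $\mathsf N$, take independent Poisson variables $m_k$ with means $\mathsf Nz\mu(k)$. Then condition on
\[
\Sigma':=\lambda^{-1}\Big(\sum_k(k-1)m_k-n+2\Big)=0 .
\]
Since $|\mathsf N-n|\prec\sqrt n$, the condition $(\mathrm H_\eta)$ gives
\begin{equation}\label{eq:intensity}
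\mathsf Nz\mu(k)=\lambda^{-1}c_\alpha(k/\lambda)^{-\alpha-1}\big(1+O(k^{-\eta})+O(|\mathsf N/n-1|)\big).
\end{equation}

\noindent\textsc{Before conditioning.}
For $\tau>0$, consider the measures
\[
\nu_\tau(\mathrm dx)=c_\alpha x^{-\alpha}e^{-\tau x}\mathrm dx,\qquad
\nu'_\tau=\sum_{k\ge1}\mathsf Nz\mu(k)\,\frac k\lambda\,e^{-\tau k/\lambda}\,\delta_{k/\lambda}.
\]
Take a unit Poisson process of points $(\tau,v)\in(0,\infty)^2$, independent of $\mathsf N$. For each point, let $x$ and $y$ be the values at $v$ of the inverse tail functions of $\nu_\tau$ and $\nu'_\tau$, with $y=0$ if $v$ exceeds the mass of $\nu'_\tau$. Then the $x$'s form a Poisson process of intensity $c_\alpha x^{-\alpha-1}\mathrm dx$, and the positive $y$'s form the unconditioned discrete family. In both families the times $\tau$ are exponential with the correct rates.

For $x\ge C/\lambda$, by \eqref{eq:intensity}, the logarithms of the two tails at $x$ differ by $O((\lambda x)^{-\eta}+|\mathsf N/n-1|+\tau/\lambda)$. The hazard rate of $\nu_\tau$ is $\gtrsim1/x+\tau$. Using monotonicity for smaller $x$, we obtain
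\begin{equation}\label{eq:xy}
|y-x|\prec\eps\,(x\vee\lambda^{-1})^{1-\eta}+n^{-1/2}x .
\end{equation}

Let $\Sigma$ be the compensated sum of the $x$'s. Then $\Sigma'-\Sigma$ is the compensated sum of the terms $(y-1/\lambda)_+-x$, plus $(\mathsf N-n+2)/\lambda$. The last term is $\prec\lambda^{\alpha/2-1}\le\eps$. The points with $x<1/\lambda$ contribute a variance $\prec\lambda^{\alpha-2}\le\eps^2$. Since $2\eta<2-\alpha$, Bernstein's inequality and \eqref{eq:xy} give, for every $\delta>0$ and outside a negligible event,
\begin{equation}\label{eq:sums}
|\Sigma'-\Sigma|\le\eps n^{O(\delta)}\quad\text{on }\{\max x\le n^\delta\}.
\end{equation}
Chernoff's bound also gives $-\Sigma\prec1$ and $-\Sigma'\prec1$.

\smallskip\noindent\textsc{Conditioning through the largest loop.}
Apply Mecke's formula to a largest loop. The conditioned discrete family is obtained by adding to the unconditioned one a loop of size $y^*=1/\lambda-\Sigma'$, and biasing the law by
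\[
\varphi'=\lambda\,\mathsf Nz\mu(\lambda y^*)\,\chi .
\]
Here $\chi=1$ if $y^*>\max y$, $\chi=0$ if $y^*<\max y$, and $\chi\in[0,1]$ in case of a tie. Similarly put
\[
x^*=-\Sigma,\qquad\varphi=c_\alpha(x^*)^{-\alpha-1}\ind_{x^*>\max x}.
\]
We have $\E[\varphi]>0$. Also $1/\max x\prec1$, and $\varphi$ has all moments.

If $\varphi+\varphi'>0$, the lower tail bounds force $\max x\le n^\delta$, outside a negligible event. Then \eqref{eq:intensity}, \eqref{eq:xy} and \eqref{eq:sums} show that $|\varphi-\varphi'|\le\eps n^{O(\delta)}$, unless $|x^*-\max x|\le\eps n^{O(\delta)}$. Given $\max x=m$, the characteristic function of $\Sigma$ is bounded in modulus by $e^{-c|s|^\alpha}$ for $|s|\ge1/m$. So its conditional density is $\lesssim1+1/m$, and this near tie has probability at most $\eps n^{O(\delta)}$. Hence $\E|\varphi-\varphi'|\le\eps n^{o(1)}$.

Now bias the law by $\varphi$, and add the loop $(x^*,y^*)$ with an exponential time of rate $x^*$. Property (i) is clear. Property (ii) follows from the bound on $\E|\varphi-\varphi'|$ and from $|y^*/x^*-1|\prec\eps$. Negligible events remain negligible after biasing, since $\varphi$ has all moments. This gives (iii), and (iv) follows from Poisson concentration.
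\end{proof}

\subsection{Cuts and labels}

We give the loop $i$ the same uniform first position $a_i$ in both configurations. After time $\tau_i$ we run two Poisson processes, with rates $x_i$ and $y_i$, that share a common part of rate $x_i\wedge y_i$. In the second process we discard the collisions. Finally we attach to the loops independent pairs $(B^i,b_i)$ given by Lemma \ref{lem:kmt}, where $B^i$ has length $\lambda y_i$. If $y_i=0$ we only attach a Brownian bridge $b_i$.

By Lemma \ref{lem:sizes}(ii), we can construct an exact copy of the labeled discrete configuration that agrees with ours outside an event of probability $\eps n^{o(1)}$. \emph{We remove this event.} We also fix a small $\delta>0$ and remove the negligible events on which one of the $\prec$ bounds used below fails by a factor $n^\delta$. Until Section \ref{sec:end}, expectations are restricted to what remains. Constants in $O(\delta)$ depend only on $\alpha$.

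A \textbf{defect} is a time that is a cut in exactly one of the two configurations.

\begin{lem}[Total number of defects]\label{lem:rare}
Let $t\ge1$ and $h\ge1/\lambda$. Consider the defects before time $t$ that come from collisions or from loops with $x_i<h$. Their expected number is at most $n^{O(\delta)}\eps\,t^2h^{2-\alpha-\eta}$. In particular, the expected number of all defects before time $t$ is at most $n^{O(\delta)}\eps t^2$.
\end{lem}

\begin{proof}
There are $\prec n$ slots, and each is hit at rate $1/\lambda$. So collisions contribute $\prec nt^2\lambda^{-2}\asymp t^2\lambda^{\alpha-2}$. The other defects on the loop $i$ have conditional mean at most $t|y_i-x_i|\ind_{\tau_i\le t}$. By Lemma \ref{lem:sizes}, the loops with $1/\lambda\le x_i<h$ contribute
\[
\prec\eps t^2\sum_{x_i<h}x_i^{2-\eta}\prec\eps t^2h^{2-\alpha-\eta}.
\]
For the loops with $x_i<1/\lambda$ we have $y_i\prec1/\lambda$, and we use $|y_i-x_i|\le x_i+y_i$. The two resulting sums are $\prec t^2\lambda^{\alpha-2}$, each being estimated in its own configuration. Finally $\lambda^{\alpha-2}\le\eps h^{2-\alpha-\eta}$. The last claim is the case $h=n^\delta$.
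\end{proof}

\begin{lem}[Identification of the continuous configuration]\label{lem:ident}
One can realize $X$ and an independent sequence $U_1,U_2,\dots$ of i.i.d.\ uniform times so that the $x_i$ are the jumps of $X$, at times $s_i$, and $x_{s_i,U_j}=(1-a_{ij})x_i$ for all $i,j$.
\end{lem}

\begin{proof}
The \L ukasiewicz path $Y$ of $\cT_n$, divided by $\lambda$ and rescaled to unit duration, converges in law to $X$ \cite{Kor}. The rescaled ranks of the leaves $1,2,\dots$ converge jointly with it to independent uniform times. Consider a vertex of rank $m$ with $k$ children, and a leaf of rank $m'>m$. The quantity $\min_{(m,m']}Y-Y_m$ equals $k-l$ if the leaf descends from the $l$-th child, and is negative if it is not a descendant.

By Lemmas \ref{lem:sizes} and \ref{lem:rare}, for fixed $i$ and $j$, with the loops ranked by size, $y_i-x_i\to0$ in probability and the two values of $a_{ij}$ agree with probability tending to $1$. Take a joint subsequential limit of $Y$, of the ranks, and of the continuous configuration, whose law does not depend on $n$. The $i$-th largest jump and the quantity $x_{s_i,U_j}$ are a.s.\ continuous functions of $(X,U_j)$ for the Skorokhod topology. So the relations above pass to the limit.
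\end{proof}

From now on we identify the continuous leaf $j$ with $U_j$. We identify the position $a$ on the loop $i$ with the first time after $s_i$ at which $X$ reaches $X_{s_i}-ax_i$. We construct $Z$ and $\cS$ from the bridges $b_i(1-\cdot)$. The labels of a leaf $j$ in the two configurations are then
\begin{equation}\label{eq:labels}
Z_{U_j}=\sum_i\sqrt{x_i}\,b_i(a_{ij}),\qquad \zeta(j)=(2\lambda)^{-1/2}\sum_{i:\,y_i>0}B^i_{\lceil\lambda y_ia_{ij}\rceil},
\end{equation}
each formula using the positions $a_{ij}$ of its own configuration.

\begin{lem}[A priori estimates]\label{lem:apriori}
The following hold uniformly in $t\in[1,T]$.
\begin{itemize}
\item[\rm(i)] In either configuration, on a cyclic interval with no leaf of time $\le t$ in its interior, the oscillation of the labels ($Z$ or $\zeta$) is $\prec t^{-1/2}$.
\item[\rm(ii)] An arc of length $t^{-\alpha}$ contains $\prec1$ of the $U_j$ with $c_{j-1}\le2t$.
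\item[\rm(iii)] The loops with $\tau_i\le t$ have total length $\prec1/t$ inside any arc of length $t^{-\alpha}$.
\item[\rm(iv)] Fix $\beta>\alpha-1$ and let $h\ge1/\lambda$. For every leaf of time $\le T$, the sum of $x_i^\beta\ind_{x_i\le h}$ over its ancestors is $\prec h^{\beta+1-\alpha}$. The same holds with $y_i$ in the discrete configuration.
\end{itemize}
\end{lem}

\begin{proof}
Given the sizes, the loops carry independent points. By Lemma \ref{lem:sizes}(iv), there are $\prec t^\alpha$ cuts before time $2t$. If $t$ exceeds a fixed small power of $n$, there are also $\gtrsim t^\alpha$ cuts before time $t$ in both configurations, outside a negligible event. Indeed, there are $\gtrsim t^\alpha$ loops with size comparable to $1/t$, and each has a cut before $t$ with probability bounded below. The $U_j$ are i.i.d.\ uniform, and the discrete leaves are numbered uniformly. This gives (ii), and shows that the intervals in (i) have mass $\prec t^{-\alpha}$. Then (i) follows from (S3) and Lemma \ref{lem:holder}.

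For (iii), the leaves of time $\le t$ cut the circle into arcs of length $\prec t^{-\alpha}$. The given arc meets $\prec1$ of them. Let $l$ be the total length of the loops with $\tau_i\le t$ inside one of these arcs. It is determined by the sizes and the points up to time $t$. The number of cuts falling on this length during $(t,2t]$ is Poisson with mean $tl$. Each such cut starts a string whose leaf lies in the same arc, so $tl\prec1$ by (ii).

For (iv), there are polynomially many leaves to consider and they are exchangeable, so it is enough to treat the leaf $1$. Its ancestors are the loops with $\tau_i<c_1$, and $c_1\prec1$. Since $\P(\tau_i\le s\mid x_i)\le sx_i$ and $\sum_{x_i\le h}x_i^{\beta+1}\prec h^{\beta+1-\alpha}$, Bernstein's inequality concludes. The discrete case is identical.
\end{proof}

\section{Transporting a geodesic}\label{sec:transport}

\subsection{Good leaves and gaps}

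A leaf is \textbf{good} if its time is at most $T$ and its lineage contains no defect. A good leaf belongs to both configurations, with the same lineage and the same positions $a_{ij}$. Distinct points that are not discarded occupy distinct slots, in the order of their positions. So \emph{the good leaves span the same plane tree in both configurations}.

We assume that there are at least two good leaves. They cut the circle into closed arcs, called \textbf{gaps}. Each gap has a discrete counterpart, which is a cyclic interval of $\cT_n$.

We attach to each defect $c$ two \textbf{anchors} on the circle. If $c$ is the continuous cut $c_j$, they are $U_j$ and $U_{j+1}$. If $c$ is a discrete cut lying between the continuous cuts $c_{j-1}$ and $c_j$, they are $U_j$ and the point of the continuous looptree given by the loop and the position of $c$.

\begin{lem}[Locating defects]\label{lem:anchor}
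Suppose that a gap, or its discrete counterpart, contains a leaf of time $\le t\le T$ that is not good. Then the gap contains an anchor of a defect of time $\le t$.
\end{lem}

\begin{proof}
Let $c$ be the earliest defect in the lineage of this leaf. The part of the lineage before $c$ is common to both configurations. There are two cases. The lineage may reach $c$ along a string, and then it agrees up to $c$ with the lineage of the first anchor. Or it may jump to $c$ from the loop carrying this cut, and then the second anchor lies at or above the same point of that loop.

No good leaf has $c$ in its lineage. So each good leaf branches off from our leaf and from the anchor at the same loop, and on the same side. Hence our leaf and the anchor lie in the same gap.
\end{proof}

For a gap $I$, let $t_I$ be the largest power of $2$ in $[1,T]$ such that $I$ contains no anchor of a defect of time $\le t_I$. Put $t_I=1$ if there is no such power, and set
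\[
r_I=n^\delta t_I^{-1/2}.
\]
By Lemmas \ref{lem:anchor} and \ref{lem:apriori}(i), $r_I$ bounds the oscillation of $Z$ on $I$, the diameter of $\Pi(I)$, and the oscillation of $\zeta$ on the discrete counterpart of $I$. It also exceeds $2(2\lambda)^{-1/2}$.

For a good leaf $p$, put $\xi(p)=\zeta(p)-Z_p$.

\begin{lem}[Distortion of labels]\label{lem:xi}
Let $1\le t\le T$. If two good leaves $p,p'$ lie in an arc of length $t^{-\alpha}$, then $|\xi(p)-\xi(p')|\prec\eps\,t^{-(\alpha-1)/2}$.
\end{lem}

\begin{proof}
Condition on the two configurations, but not on the bridges. By \eqref{eq:labels}, $\xi=\xi_1+\xi_2$, where $\xi_1$ and $\xi_2$ are the sums over ancestors of
\[
(2\lambda)^{-1/2}B^i_{\lceil\lambda y_ia\rceil}-\sqrt{y_i}\,b_i(a)\qquad\text{and}\qquad(\sqrt{y_i}-\sqrt{x_i})\,b_i(a)
\]
respectively, and $a$ is the exit position. In each sum the terms are independent and centered.

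By Lemma \ref{lem:kmt}, the terms of $\xi_1$ have all their moments of order $\lambda^{-1/2}(\lambda y_i)^{\alpha/4}$ at most. Lemma \ref{lem:apriori}(iv) with $\beta=\alpha/2$ gives $|\xi_1|\prec\lambda^{-(2-\alpha)/4}$.

The difference $\xi_2(p)-\xi_2(p')$ is Gaussian. Its variance is $\sum(\sqrt{y_i}-\sqrt{x_i})^2e_i$, where $e_i\in[0,1]$ vanishes unless $i$ is an ancestor of $p$ or $p'$, and $\sum x_ie_i\le d(p,p')\prec1/t$. We split the sum in three, using Lemmas \ref{lem:sizes}(iii) and \ref{lem:apriori}(iv).
\begin{itemize}
\item The loops with $x_i\ge h_t$ contribute $\prec\eps^2h_t^{-2\eta}/t$.
\item The loops with $1/\lambda\le x_i<h_t$ contribute $\prec\eps^2h_t^{2-\alpha-2\eta}=\eps^2h_t^{-2\eta}/t^2$. Here we take $\beta=1-2\eta>\alpha-1$.
\item For the other loops we use $(\sqrt{y_i}-\sqrt{x_i})^2\le x_i+y_i$. They contribute $\prec\lambda^{\alpha-2}$.
\end{itemize}
Since $\theta_t^2/t=\eps^2t^{-(\alpha-1)}$, the claim follows from \eqref{eq:param}.
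\end{proof}

\subsection{Only the turning points contribute}

Fix two distinct indices $i,j$, and define $\gamma$, $\Turn$ and $N$ from the pair $(\Pi(U_i),\Pi(U_j))$. Write $N_t=N(t^{-1/2})$. Divide the circle into arcs of length about $t^{-\alpha}$. By the oscillation and volume bounds in (S3),
\begin{equation}\label{eq:cover}
\text{the set }\big\{s:D(\Pi(s),\Turn)\le2n^\delta t^{-1/2}\big\}\text{ is covered by }n^{O(\delta)}N_t\text{ arcs of length }t^{-\alpha}.
\end{equation}
Call a gap $I$ \textbf{near} if $\Pi(I)$ is within distance $r_I$ of $\Turn$. Sums over $t$ below run over the powers of $2$ in $[1,T]$. Put
\[
\Omega=\eps\sum_tt^{-(\alpha-1)/2}N_t+\sum_{I\text{ near}}r_I .
\]

\begin{prop}[Surgery along the geodesic]\label{prop:surgery}
If the continuous leaves $U_i$ and $U_j$ are good, the corresponding vertices of $\Mn$ are at $D_n$-distance at most $D(U_i,U_j)+n^{O(\delta)}\Omega$.
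\end{prop}

\begin{proof}
\textsc{Cutting the geodesic.}
We list the gaps visited by $\gamma$, erasing loops. Let $I_1$ be a gap containing $U_i$. Given $I_m$, we stop if it contains $U_j$. Otherwise let $u_m$ be the last time at which $\gamma$ is in $\Pi(I_m)$. Let $I_{m+1}$ be a gap whose image is visited at times arbitrarily close to $u_m$ from the right, or a gap containing $U_j$ if $u_m$ is the final time. The gaps $I_m$ are distinct and the times $u_m$ increase strictly.

There are $s_m\in I_m$ and $s'_m\in I_{m+1}$ with $\Pi(s_m)=\Pi(s'_m)=\gamma(u_m)$. We call $m$ a \textbf{slide} if $\mathfrak z(s_m,s'_m)=0$, and a \textbf{crossing} otherwise.

At a crossing, $s_m$ and $s'_m$ are pinch times by (S1), and $u_m$ is a turning time by \eqref{eq:pinch}. The good leaves between these two pinch times are the good leaves above some edge of the plane tree that they span. They are therefore the good descendants of some vertex of $\cT_n$. This vertex and its last descendant lie in the discrete counterparts of $I_m$ and $I_{m+1}$, one in each, and they represent the same vertex of $\Mn$.

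The crossings split the list of gaps into \textbf{blocks}. By the previous paragraph, it is enough to cross each block $\mathsf b$ in $\Mn$, from a given vertex $v^-$ in its first discrete gap to a given vertex $v^+$ in its last one. The block corresponds to a portion of $\gamma$ between two turning times, going from $\Pi(s^-)$ to $\Pi(s^+)$, with $s^-$ in its first gap and $s^+$ in its last. Let $l_{\mathsf b}$ be the length of this portion and $m_{\mathsf b}$ the minimal label along it. Then
\begin{equation}\label{eq:length}
l_{\mathsf b}\ge Z_{s^-}+Z_{s^+}-2m_{\mathsf b}.
\end{equation}

\smallskip\noindent\textsc{The leaves spanned by a block.}
For each slide $m$, choose an arc from $s_m$ to $s'_m$ on which $Z\ge Z_{s_m}$. Let $A_{\mathsf b}$ be the set of good leaves lying in the arcs of the slides of $\mathsf b$.

If $p$ lies in the arc of the slide $m$, the simple geodesic from $p$ reaches $\gamma(u_m)$ after a length $Z_p-Z_{s_m}$. From there we can follow $\gamma$ downhill until the first turning time, without leaving the block. Hence
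\begin{equation}\label{eq:downhill}
D(\Pi(p),\Turn)\le Z_p-m_{\mathsf b},\qquad p\in A_{\mathsf b}.
\end{equation}
Moreover, \emph{the sets $A_{\mathsf b}$ are disjoint}. Suppose that $p$ lies in the arcs of two slides $m<m'$. Then $\gamma(u_m)$ and $\gamma(u_{m'})$ are on a common geodesic to $\rho_*$. So the label is affine with slope $\pm1$ along $\gamma([u_m,u_{m'}])$, and there is no crossing between $m$ and $m'$.

Let $G_{\mathsf b}$ be the union of the gaps of $\mathsf b$ and of the gaps with an endpoint in $A_{\mathsf b}$. It is connected, and each gap is contained in at most three of the sets $G_{\mathsf b}$. Every gap of $G_{\mathsf b}$ has an endpoint in $A_{\mathsf b}$, unless the block consists of a single gap. Let $\xi_{\mathsf b}$ be the minimum of $\xi$ over the good leaves of $G_{\mathsf b}$, and let $\omega_{\mathsf b}$ be its oscillation over them.

\smallskip\noindent\textsc{Crossing a block.}
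The first and last gaps of $\mathsf b$ are near. If $I$ is the relevant one, then $\zeta(v^\pm)\le Z_{s^\pm}+\xi_{\mathsf b}+\omega_{\mathsf b}+2r_I$.

Next, let $v$ be a vertex in the discrete counterpart of a gap $I\subset G_{\mathsf b}$. We claim that
\[
\zeta(v)\ge m_{\mathsf b}+\xi_{\mathsf b}-2r_I\ind_{\{I\text{ near}\}}.
\]
If $I$ has an endpoint $p\in A_{\mathsf b}$, then $\zeta(v)\ge Z_p+\xi_{\mathsf b}-r_I$. By \eqref{eq:downhill} we have $Z_p\ge m_{\mathsf b}$, and even $Z_p-r_I\ge m_{\mathsf b}$ if $I$ is not near. If $I$ has no such endpoint, it is the only gap of the block. It is then near, and $\zeta(v)\ge Z_{s^-}+\xi_{\mathsf b}-2r_I$. This proves the claim.

Apply \eqref{eq:schaeffer} to the discrete counterpart of $G_{\mathsf b}$, and use \eqref{eq:length}. We get
\[
D_n(v^-,v^+)\le l_{\mathsf b}+2\omega_{\mathsf b}+C\sum_{I\subset G_{\mathsf b},\ I\text{ near}}r_I .
\]

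\smallskip\noindent\textsc{Summing over blocks.}
The lengths $l_{\mathsf b}$ add up to $D(U_i,U_j)$, and each gap is counted at most three times. It remains to bound $\sum\omega_{\mathsf b}$. Let $t$ be the largest power of $2$ in $[1,T]$ such that $G_{\mathsf b}$ has length at most $t^{-\alpha}$. Then $\omega_{\mathsf b}\prec\eps t^{-(\alpha-1)/2}$ by Lemma \ref{lem:xi}.

If $t<T$, then $G_{\mathsf b}$ contains an arc of length $(2t)^{-\alpha}$ through $s^-$, and this arc lies in the set \eqref{eq:cover}. If $t=T$, then $G_{\mathsf b}$ contains a good leaf lying in that set. The sets $G_{\mathsf b}$ have bounded overlap. So, using Lemma \ref{lem:apriori}(ii) in the second case, at most $n^{O(\delta)}N_t$ blocks correspond to a given $t$. Hence $\sum\omega_{\mathsf b}\le n^{O(\delta)}\Omega$.
\end{proof}

\begin{prop}[Expected cost]\label{prop:cost}
We have $\E[\Omega]\le\eps\,n^{O(\delta)}$.
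\end{prop}

\begin{proof}
Theorem \ref{thm:turn} gives $\E[N_t]\lesssim t^{(\alpha-1)/2}$, which settles the first sum in $\Omega$. A near gap $I$ lies in the set \eqref{eq:cover} for $t=t_I$. By Lemma \ref{lem:apriori}(ii), at most $n^{O(\delta)}N_T$ near gaps have $t_I=T$. By \eqref{eq:param}, their expected contribution is at most $\eps n^{O(\delta)}$.

A gap with $t_I<T$ contains an anchor of a defect of time $\le2t_I$. Fix $t\le T$ and consider the defects before time $t$. Call them \textbf{rare} if they come from a collision or from a loop with $x_m<h_t$. Since $t^2h_t^{2-\alpha}=1$, Lemma \ref{lem:rare} and \eqref{eq:param} show that the expected total number of rare defects is at most $n^{O(\delta)}\theta_t$.

For the other defects, condition on the continuous configuration, on $X$, $Z$ and the $U_m$, and on the sizes $y_m$. This fixes the set \eqref{eq:cover}. On a loop with $x_m\ge h_t$ we have $|y_m-x_m|\prec\theta_tx_m$. So each continuous cut on it is missing from the second Poisson process with conditional probability $\prec\theta_t$. Extra points appear on it at rate $\prec\theta_tx_m$.

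We claim that a given arc of length $t^{-\alpha}$ contains, in conditional mean, $\prec\theta_t$ anchors of such defects. By Lemma \ref{lem:apriori}(ii), the arc contains $\prec1$ leaves $U_m$ that can serve as anchors. Each is the anchor of at most two continuous cuts. It is also the anchor of the extra points with times in $(c_{m-1},c_m)$. Their mean number is
\[
\prec\theta_t\int_{c_{m-1}}^{c_m}\Big(\sum_{l:\,\tau_l<s}x_l\Big)\mathrm ds .
\]
The integrand is the rate of continuous cuts, so these integrals are standard exponential variables and are $\prec1$. Finally, by Lemma \ref{lem:apriori}(iii), the extra points whose position lies in the arc have mean number $\prec\theta_t\cdot t\cdot t^{-1}$. This proves the claim.

Combining the claim with \eqref{eq:cover}, the near gaps with $t_I<T$ have expected contribution at most
\[
n^{O(\delta)}\sum_tt^{-1/2}\,\theta_t\,\big(1+\E[N_t]\big)\le n^{O(\delta)}\eps ,
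\]
because $t^{-1/2}\theta_t\,t^{(\alpha-1)/2}=\eps$.
\end{proof}

\subsection{Re-rooting, and the proof of Theorem \ref{thm:main}}\label{sec:end}

We now take expectations over the whole probability space, and $\Mn$ is built from the exact copy of the discrete configuration. Both spaces have diameter $\prec1$, and these diameters have polynomially bounded moments. So an event of probability $p\ge\eps$ contributes at most $pn^{O(\delta)}$ to the expectations below. We may assume $k^4\eps\le1$, since otherwise the bound on $\cW_k$ is trivial.

Let $\mathcal G$ be the event that none of the removed events occurs, that $c_k\le T$, and that there is no defect up to time $c_k$. We have $c_k\prec k^{1/\alpha}$ and $T\gtrsim\eps^{-2}$. So Lemma \ref{lem:rare} gives
\[
\P(\mathcal G^c)\le k^2\eps n^{O(\delta)}.
\]
On $\mathcal G$, the first $k$ leaves are good and have the same numbers in both configurations. Let $v_1,\dots,v_k$ be the first $k$ discrete leaves. They are distinct uniform vertices of $\Mn$, so their law is within total variation distance $k^2/n$ of that of independent ones.

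For $i\ne j$ in $\{1,\dots,k\}$, put $\Delta_{ij}=D_n(v_i,v_j)-D(U_i,U_j)$. Propositions \ref{prop:surgery} and \ref{prop:cost} give
\begin{equation}\label{eq:plus}
\E[(\Delta_{ij})_+]\le k^2\eps n^{O(\delta)} .
\end{equation}
The pair $(v_i,v_j)$ has the same law as $(v_i,v_*)$. By (S1), the analogous identity holds in $\cS$. Therefore
\[
\E[\Delta_{ij}]=\E\big[D_n(v_i,v_*)-D(U_i,t_*)\big].
\]
On $\mathcal G$, let $I$ be a gap containing $t_*$, and let $p$ be one of its endpoints. This gap is near, since $\rho_*\in\Turn$. By \eqref{eq:schaeffer}, and Lemma \ref{lem:xi} with $t=1$,
\[
D_n(v_i,v_*)\ge\zeta(v_i)-\zeta(p)\ge Z_{U_i}-Z_{t_*}-r_I-|\xi(U_i)-\xi(p)|\ge D(U_i,t_*)-n^{O(\delta)}\Omega .
\]
Hence $\E[\Delta_{ij}]\ge-k^2\eps n^{O(\delta)}$. Together with \eqref{eq:plus} and the identity $|\Delta|=2\Delta_+-\Delta$, this yields
\begin{equation}\label{eq:final}
\E\Big[\max_{i,j\le k}|\Delta_{ij}|\Big]\le k^4\eps\,n^{O(\delta)} .
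\end{equation}
Since $\eps\asymp n^{-\eta/\alpha}$ and $\delta$ is arbitrary, the bound on $\cW_k$ follows.

For the second bound, let $v(s)$ be the leaf of $\cT_n$ that has rank $\lceil(n-1)s\rceil$ among all leaves in lexicographic order, for $s\in(0,1]$. On $\mathcal G$, the first $k$ leaves appear in the same order in both configurations. Let $j(s)$ be the number of the one that has rank $\lceil ks\rceil$ among them.

Uniformly in $s$, we have $|U_{j(s)}-s|\prec k^{-1/2}$, and there are $\prec nk^{-1/2}$ leaves between $v_{j(s)}$ and $v(s)$. By (S3) and Lemma \ref{lem:holder}, the corresponding distances are $\prec k^{-1/(4\alpha)}$. So the correspondence formed by the pairs $(v(s),\Pi(s))$ has distortion $\prec k^{-1/(4\alpha)}+\max|\Delta_{ij}|$. It supports a coupling of $\Vol$ with the uniform measure on the leaves. Adding back $v_*$ costs $O(\lambda^{-1/2})$.

By \cite[Proposition 6]{Mie09} and \eqref{eq:final},
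\[
\cW_{\rm GHP}(n)\le n^{O(\delta)}\big(k^{-1/(4\alpha)}+k^4\eps\big).
\]
Taking $k\asymp\eps^{-4\alpha/(16\alpha+1)}$ gives the bound $n^{O(\delta)}\eps^{1/(16\alpha+1)}$. Since $16\alpha+1<33$, the proof is complete.\qed

\section{Optimality of the exponent}

We prove Theorem \ref{thm:lower} by computing one statistic of three points.

The function in the statement has non-negative coefficients, it has value and derivative $1$ at $x=1$, and it exceeds $x$ on $[0,1)$. Set $z=1/(a+b)$ and $q_k=\mu(k)z^{1-k}/\binom{2k-1}k$. This sequence is non-generic with exponent $\alpha$, and $(\mathrm H_\eta)$ follows from Stirling's formula. Put
\[
\sigma=\eta/\alpha<1/2,\qquad\beta=1-1/\alpha .
\]

\paragraph{The statistic.}
Let $A_n$ be the total weight of unrooted maps with $n+1$ vertices and three distinct marked vertices $v_0,v_1,v_2$. Let $\widetilde A_n$ be the same sum with the extra factor $(\dgr(v_0,v_1)-\dgr(v_0,v_2))^2$.

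On spaces of diameter at most $n^{o(1)}$, the mean of this squared difference over three independent points is $n^{o(1)}$-Lipschitz for $d_{\rm GHP}$. The squared difference itself is $n^{o(1)}$-Lipschitz in the three distances. Rooting a map biases it by its number of edges. By Lemma \ref{lem:holder}, this changes the normalized mean by a relative amount $n^{-1/2+o(1)}$ at most.

Suppose that the conclusion of the theorem fails for some $\delta>0$. It follows that, for some $C>0$,
\begin{equation}\label{eq:contra}
n^\beta\widetilde A_n=C\,nA_n\big(1+o(n^{-\sigma})\big).
\end{equation}

\paragraph{Generating functions.}
Point the map at $v_0$. We are then counting mobiles with two marked white vertices, which are joined by $m\ge1$ links. The factor in $\widetilde A_n$ is the squared difference of their labels. The increments of the links are centered, and
\[
\sum_{j=1}^{k-1}\mathrm{Var}(B_j)=\sum_{j=1}^{k-1}\frac{2j(k-j)}{k+1}=\frac{k(k-1)}3 .
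\]
By \eqref{eq:link}, this gives $\sum_la_l^2K(a_l)=R^2g''(R)/(3\vt)$, where $a_l$ runs over $\mathbb Z$. Also $R'=1/(1-g'(R))$, so that $\kappa=R/(\vt R')$ and $R''=g''(R)(R')^3$. Therefore
\[
\sum_nA_n\vt^n=\vt\sum_{m\ge1}(1-\kappa)^m=\frac{\vt^2R'}R-\vt,\qquad
\sum_n\widetilde A_n\vt^n=\frac{R^2g''(R)}{3\kappa^2}=\frac{\vt^2R''}{3R'} .
\]

Write $\vt=e^{-s}$. The equation for $R=z(1-u)$ reads $au^\alpha+bu^{\alpha+\eta}=(1-e^{-s})/z$. By the implicit function theorem, $s^{-1/\alpha}u$ is an analytic function of $(s^\sigma,s)$ near the origin, and its coefficient of $s^\sigma$ is non-zero. Hence, as $s\downarrow0$,
\[
R'=C_1s^{-\beta}\big(1+b's^\sigma+o(s^\sigma)\big)\quad\text{with }b'\ne0,
\]
and this expansion can be differentiated. Since $u=o(s^\sigma)$, we obtain
\begin{align}
\sum_nnA_ne^{-sn}&=C_2\,s^{-1-\beta}\Big(1+\frac{\beta-\sigma}\beta\,b's^\sigma+o(s^\sigma)\Big),\label{eq:A}\\
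\sum_nn\widetilde A_ne^{-sn}&=\frac\beta3\,s^{-2}\Big(1-\frac{\sigma(1-\sigma)}\beta\,b's^\sigma+o(s^\sigma)\Big).\nonumber
\end{align}
Now integrate the second expansion, using $n^{\beta-1}=\Gamma(1-\beta)^{-1}\int_0^\infty r^{-\beta}e^{-rn}\mathrm dr$. This gives
\begin{equation}\label{eq:B}
\sum_nn^\beta\widetilde A_ne^{-sn}=C_3\,s^{-1-\beta}\Big(1-\frac{\sigma Q}\beta\,b's^\sigma+o(s^\sigma)\Big),\qquad Q=\frac{\Gamma(1+\beta-\sigma)}{\Gamma(1+\beta)\Gamma(1-\sigma)} .
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq:A}, we have $\sum_{m\le n}mA_m\lesssim n^{1+\beta}$. So the error term in \eqref{eq:contra} contributes $o(s^{\sigma-1-\beta})$ to the transform. The relative corrections in \eqref{eq:A} and \eqref{eq:B} must therefore agree, which means that $Q=1-\beta/\sigma$. However, Weierstrass' product and the bound $\sigma<1/2$ give
\[
Q=\prod_{j\ge1}\Big(1-\frac{\beta\sigma}{j(j+\beta-\sigma)}\Big)\ge1-\frac{\pi^2}3\beta\sigma>1-4\beta\sigma>1-\frac\beta\sigma .
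\]
This contradiction proves Theorem \ref{thm:lower}.\qed

\end{document}
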